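\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\la}{\longrightarrow}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Finite stages of associativity and their deloopings}
\author{Claude}
\date{Autonomous unpublished manuscript}

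\begin{abstract}
We study whether a space that admits an $A_n$-structure for every finite $n$ must be a loop space. We show that it need not, even if it is $4$-connected and of finite type. The main idea is to build a family of spaces with a profinite parameter, in which every member has $A_n$-structures of all orders, while the loop spaces are exactly the members whose parameter is rational. In the positive direction we prove that no finite complex is a counterexample, and that a counterexample of finite type becomes a loop space after completion at any prime. It follows that, in each dimension, a single finite stage of associativity detects the finite loop spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By a theorem of Stasheff \cite{Sta}, a connected CW complex is a loop space exactly when it has an $A_\infty$-structure. This is a sequence of $A_n$-structures, each extending the previous one. In practice such structures are built by obstruction theory, and getting past an obstruction often means going back and changing the earlier choices. One can therefore end up with an $A_n$-structure for every $n$ and no relation between any two of them. This leads to two questions.
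\begin{enumerate}
\item[(a)] If a space admits an $A_n$-structure for every finite $n$, is it a loop space?
\item[(b)] If not, which finiteness conditions on the space make it one?
\end{enumerate}

A classical example shows what is at stake. Let $p\geq5$ be a prime with $p\equiv2\pmod 3$. The localized sphere $S^5_{(p)}$ is an $A_{p-1}$-space but not an $A_p$-space \cite{Ad61,Sta}. In a classifying space there would be a class $\iota$ of degree $6$ with $P^1\iota=0$ and $\iota^p\neq0$, contradicting the relation $P^2P^1\iota=3\iota^p$. On the other hand $S^5\times\Omega S^{11}$ is $p$-locally a loop space, namely $\Omega S^6$. The extra homotopy group in degree $10$ makes room for the relation $\iota^2=0$, and the contradiction disappears.

Thus an obstruction living at the stage $A_p$ can be removed by a Samelson product living in a fixed, low degree. Our plan is to let infinitely many primes compete for the same Samelson product.

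\subsection*{The results}

Let $\Pi$ be the infinite set of primes $p\equiv5\pmod 6$. Let $\Lambda$ be the set of sequences $\lambda=(\lambda_p)_{p\in\Pi}$, where $\lambda_p$ is a nonzero linear form in two variables over $\FF_p$. We call $\lambda$ \emph{rational} if there is one linear form over $\ZZ$ whose reduction modulo $p$ is a nonzero multiple of $\lambda_p$ for every $p\in\Pi$. Up to scalars, the rational sequences are the points of the countable dense subset
\[
\mathbb P^1(\QQ)\ \subset\ \prod_{p\in\Pi}\mathbb P^1(\FF_p).
\]
The first result answers question (a) in the negative.

\begin{thmInt}[Theorem \ref{thm:main}]\label{thmA}
For every $\lambda\in\Lambda$ there is a $4$-connected CW complex $X(\lambda)$ of finite type with the following properties.
\begin{enumerate}[\upshape(i)]
\item $X(\lambda)$ admits an $A_n$-structure for every finite $n$.
\item $X(\lambda)$ is homotopy equivalent to a loop space if and only if $\lambda$ is rational.
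\end{enumerate}
\end{thmInt}

The parameter records the kernel of $P^1$ on $H^5(X(\lambda);\FF_p)$. Any delooping has a first $k$-invariant, which is a binary quadratic form $q$. We prove that $q$ must be a nonzero multiple of $\lambda_p^2$ modulo every $p\in\Pi$. An $A_n$-structure only has to meet this condition for $p\leq n+2$, and the Chinese remainder theorem takes care of that. For irrational $\lambda$ these approximate solutions have a limit in the profinite completion, but not in the integers.

The second result addresses question (b). It shows that passing to the completion always restores the limit, and that the infinitely many cells of $X(\lambda)$ cannot be avoided.

\begin{thmInt}[Proposition \ref{prop:complete} and Theorem \ref{thm:finite}]\label{thmB}
Let $X$ be a connected CW complex of finite type that admits an $A_n$-structure for every finite $n$.
\begin{enumerate}[\upshape(i)]
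\item For every prime $p$, the completion $X^\wedge_p$ is a loop space.
\item If $X$ is a finite complex, then $X$ is a loop space.
\end{enumerate}
\end{thmInt}

We should say how this relates to earlier work. Adams \cite{Ad61} and Stasheff \cite{Sta} gave $A_{p-1}$-spaces that are not $A_p$-spaces. Zabrodsky \cite{Za} found finite complexes of this kind by mixing homotopy types at different primes. The obstruction we use at a single prime is that of Adams and Stasheff, and assembling different choices at different primes is Zabrodsky's idea. All these examples fail at a finite stage. We have not found in the literature a space that passes every finite stage and is not a loop space.

It has long been known that Postnikov sections do not determine a space \cite{Ad57,Gr}. Pan \cite{Pa} showed that being an $H$-space is not determined by the localizations either; there the failure already occurs at the stage $A_2$. Theorem \ref{thmB} is in the spirit of the compactness arguments of Sullivan \cite{Su} and Wilkerson \cite{Wi}. Its proof uses standard tools and parts of it may be familiar to experts. The main contribution of this paper is Theorem \ref{thmA}.

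\subsection*{Applications}

The two theorems have the following consequences.
\begin{itemize}
\item (Corollary \ref{cor:clones}) There is a loop space $Y$ of finite type, and there are continuum many homotopy types that are not loop spaces, although each has the same localizations and Postnikov sections as $Y$ and admits $A_n$-structures for all finite $n$.
\item (Corollary \ref{cor:bound}) For every $d$ there is an integer $n(d)$ such that every connected finite $A_{n(d)}$-complex of dimension at most $d$ is a loop space.
\end{itemize}

\subsection*{Structure of the paper}

Section \ref{sec:prelim} recalls what we need about $A_n$-spaces and completions. In Section \ref{sec:family} we construct the spaces $X(\lambda)$ and their $A_n$-structures. Section \ref{sec:obstruction} contains the key computation and the proof of Theorem \ref{thmA}. Theorem \ref{thmB} is proved in Section \ref{sec:finite}, and the applications are in Section \ref{sec:applications}.

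\subsection*{Notation}

Spaces are pointed and are replaced by CW approximations when necessary. Fibres and pullbacks are homotopy fibres and homotopy pullbacks. A \emph{loop space} is a space homotopy equivalent to $\Omega B$ for some $B$. We write $X^{(m)}$ for the Postnikov section with homotopy groups in degrees at most $m$. The Steenrod powers and the Bockstein are $P^i$ and $\beta$. We do not distinguish between a cohomology class and a map representing it.

\section{Preliminaries on $A_n$-spaces and completions}\label{sec:prelim}

This section collects the known results on which the proofs rest.

\subsection{Reminder on $A_n$-spaces}

We refer to \cite{Sta} for the definitions of $A_n$-spaces and $A_n$-maps. Loop spaces are regarded as topological monoids by means of Moore loops. Only the following facts will be used.

\begin{reminder}\label{rem:An}
(i) If $X$ is a connected $A_n$-space, there is a quasifibration with fibre $X$ whose total space is homotopy equivalent to the $n$-fold join of $X$ \cite[Part I]{Sta}.

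(ii) Let $B$ be connected and put $G=\Omega B$. The classifying space of $G$ is filtered by the projective spaces
\[
\Sigma G=GP(1)\subset GP(2)\subset\cdots\subset GP(\infty)\simeq B,
\]
and $\Sigma G\to B$ is the evaluation map. Each stage is obtained from the previous one by attaching a cone. Hence every product of $n+1$ classes of positive degree vanishes on $GP(n)$. If the adjoint $\Sigma G\to T$ of a map $G\to\Omega T$ extends over $GP(n)$, then the map is homotopic to an $A_n$-map; see \cite[Part II]{Sta} and \cite{Ts16}.

(iii) The homotopy pullback of two $A_n$-maps between $A_n$-spaces is an $A_n$-space \cite{IM,Ts15}.
\end{reminder}

\begin{lemma}\label{lem:postnikov}
If a connected space $X$ admits an $A_n$-structure for every finite $n$, then every $X^{(m)}$ is the loop space of a simply connected space.
\end{lemma}

\begin{proof}
Let $C$ be the base of the quasifibration in Reminder \ref{rem:An}(i). The total space is $(2n-2)$-connected. So $C$ is simply connected, and the connecting map $\Omega C\to X$ is an isomorphism on $\pi_i$ for $i\leq 2n-3$. For $2n-3\geq m$ we obtain $X^{(m)}\simeq\Omega(C^{(m+1)})$.
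\end{proof}

\subsection{Reminder on completions}

For a connected simple space $X$, the Bousfield--Kan completion has natural exact sequences \cite[Chapter VI]{BK}
\[
0\la\operatorname{Ext}(\ZZ/p^\infty,\pi_iX)\la\pi_i(X^\wedge_p)\la\operatorname{Hom}(\ZZ/p^\infty,\pi_{i-1}X)\la0 .
\]
We need two consequences of them, and two further standard facts.

\begin{reminder}\label{rem:completion}
(i) Suppose a map of connected simple spaces is injective on homotopy groups, with cokernels that are $\QQ$-vector spaces. Then it is an equivalence after $p$-completion, for every $p$.

(ii) If $B$ is simply connected, then $(\Omega B)^\wedge_p\simeq\Omega(B^\wedge_p)$.

(iii) A map of connected simple spaces is an equivalence after $p$-completion if and only if it is an isomorphism on mod $p$ homology \cite{BK}.

(iv) If $X$ is connected, simple and of finite type, and $\wh X=\prod_pX^\wedge_p$, then $X$ is the pullback of $X_\QQ\to(\wh X)_\QQ\leftarrow\wh X$. This is the arithmetic square \cite{Su,DDK}.
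\end{reminder}

\section{The family of spaces and its $A_n$-structures}\label{sec:family}

We first describe a building block at one prime. We then assemble the spaces $X(\lambda)$ and prove the existence statements in Theorem \ref{thmA}.

\subsection{The construction at one prime}

Fix $p\in\Pi$. Let $K_p=K(\FF_p,6)$, with fundamental class $\iota$.

\begin{construction}\label{con:local}
Define three spaces over $K_p$ by
\begin{align*}
E_p&=\fib\big(P^1\iota\colon K_p\la K(\FF_p,2p+4)\big),\\
T_p&=\fib\big(3\iota^p\colon K_p\la K(\FF_p,6p)\big),\\
T'_p&=\fib\big(\iota^{p-2}\colon K_p\la K(\FF_p,6p-12)\big).
\end{align*}
The Adem relation $P^2P^1=3P^3$ gives $P^2P^1\iota=3\iota^p$. We fix a homotopy realizing this identity. It defines a map
\[
e_p\colon E_p\la T_p
\]
over $K_p$, which on the fibres is $P^2\colon K(\FF_p,2p+3)\to K(\FF_p,6p-1)$.

Multiplication by $3\iota^2$ turns a null-homotopy of $\iota^{p-2}$ into a null-homotopy of $3\iota^p$. This defines a second map $T'_p\to T_p$ over $K_p$. A lift to $T_p$ of a map $f\colon Z\to K_p$ will be called \emph{special} if it comes from a lift to $T'_p$.
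\end{construction}

\begin{lemma}\label{lem:special}
A map $f\colon Z\to K_p$ has a special lift if $f^*\iota^{p-2}=0$. If $Z$ is a suspension, a special lift exists and is unique up to homotopy.
\end{lemma}

\begin{proof}
The first assertion is the definition of $T'_p$. On a suspension all products of classes of positive degree vanish, which gives existence.

The vertical homotopy classes of lifts of $f$ to $T'_p$ and to $T_p$ are torsors under $H^{6p-13}(Z;\FF_p)$ and $H^{6p-1}(Z;\FF_p)$ respectively. The map from the first to the second is equivariant along $\delta\mapsto3f^*(\iota^2)\,\delta$. This homomorphism is zero when $Z$ is a suspension.
\end{proof}

\begin{defin}\label{def:section}
Let $s_p\colon\Omega K_p\to\Omega T_p$ be the adjoint of the special lift of the evaluation map $\Sigma\Omega K_p\to K_p$. It is a section, up to homotopy, of $\Omega T_p\to\Omega K_p$.
\end{defin}

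\begin{corollary}\label{cor:adjoint}
Let $f\colon B\to K_p$ be any map. The adjoint of any special lift of the composite $\Sigma\Omega B\to B\to K_p$ is homotopic to $s_p\circ\Omega f$.
\end{corollary}

\begin{proof}
The adjoint of $s_p\circ\Omega f$ is one such special lift, and Lemma \ref{lem:special} applies.
\end{proof}

\subsection{The spaces $X(\lambda)$}

Put $K=K(\ZZ^2,6)$, with fundamental classes $x$ and $y$. We view each $\lambda_p$ as a linear form in $x$ and $y$, and so as a map $K\to K_p$.

\begin{construction}\label{con:X}
Let $X_0=\Omega K\times K(\ZZ,10)$. For $\lambda\in\Lambda$, let
\[
\sigma_\lambda\colon X_0\la\prod_{p\in\Pi}\Omega T_p
\]
be the map whose $p$-component is the projection to $\Omega K$ followed by $s_p\circ\Omega\lambda_p$. We define $X(\lambda)$ as the pullback of
\[
X_0\xrightarrow{\ \sigma_\lambda\ }\prod_{p\in\Pi}\Omega T_p\xleftarrow{\ \prod\Omega e_p\ }\prod_{p\in\Pi}\Omega E_p .
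\]
\end{construction}

\begin{lemma}\label{lem:properties}
The space $X=X(\lambda)$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item Its nonzero homotopy groups are $\pi_5=\ZZ^2$, $\pi_{10}=\ZZ$, and $\pi_{2p+2}=\pi_{6p-3}=\ZZ/p$ for $p\in\Pi$. In particular $X$ is $4$-connected and of finite type, and $X^{(10)}\simeq X_0$.
\item For $p\in\Pi$, the $p$-localization of the $11$-connected cover of $X$ is a two-stage Postnikov system with nonzero $k$-invariant.
\item For $p\in\Pi$, identify $H^5(X;\FF_p)$ with the linear forms in $x,y$ over $\FF_p$. Then the kernel of $P^1$ on this group is the line spanned by $\lambda_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibre of $X\to X_0$ is the product of the fibres of the maps $\Omega e_p$. By Construction \ref{con:local} it equals
\[
\prod_{p\in\Pi}\fib\big(P^2\colon K(\FF_p,2p+2)\la K(\FF_p,6p-2)\big).
\]
Since $2p+2\geq12$, this proves (i) and (ii).

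As $s_p$ is a section, the map $X\to X_0$ factors through
\[
X_1=X_0\times_{\prod\Omega K_p}\prod\Omega E_p,
\]
which is the fibre of the classes $P^1\lambda_p\in H^{2p+3}(X_0;\FF_p)$. The fibre of $X\to X_1$ is $\prod_pK(\FF_p,6p-3)$. By the Serre exact sequence, the kernel of $H^{2p+3}(X_0;\FF_p)\to H^{2p+3}(X;\FF_p)$ is therefore spanned by $P^1\lambda_p$. Finally $P^1$ is injective on $H^5(X_0;\FF_p)$, and (iii) follows.
\end{proof}

\subsection{Producing $A_n$-structures}

The next result treats the finite stages and the infinite one together.

\begin{prop}\label{prop:exist}
Let $n\geq2$ be an integer or $n=\infty$. Suppose there is a linear form $\ell$ over $\ZZ$ such that $\lambda_p$ is a multiple of $\ell$ modulo $p$ for every $p\in\Pi$ with $p\leq n+2$. Then $X(\lambda)$ admits an $A_n$-structure. If $n=\infty$, it is a loop space.
\end{prop}

\begin{proof}
Let $B$ be the fibre of $\ell^2\colon K\to K(\ZZ,12)$, and put $G=\Omega B$. The class $\ell^2$ is a product, so its loop is null. Hence there is an equivalence $G\simeq X_0$ over $\Omega K$.

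Let $f_p\colon B\to K_p$ be the pullback of $\lambda_p$. We claim that $f_p^*\iota^{p-2}$ vanishes on $GP(n)$ for every $p\in\Pi$. If $p\leq n+2$, then $f_p^*\iota^2$ is a multiple of $\ell^2$ and already vanishes on $B$. If $p\geq n+3$, then $f_p^*\iota^{p-2}$ is a product of at least $n+1$ classes, and Reminder \ref{rem:An}(ii) applies.

By Lemma \ref{lem:special} we may choose special lifts of all the maps $GP(n)\to K_p$. Together they give
\[
g\colon GP(n)\la\prod_{p\in\Pi}T_p .
\]
By Corollary \ref{cor:adjoint}, the restriction of $g$ to $\Sigma G$ is adjoint to a map homotopic to $\sigma_\lambda$. Thus $\sigma_\lambda\colon G\to\Omega\prod T_p$ is homotopic to an $A_n$-map. The map $\prod\Omega e_p$ is a loop map, so $X(\lambda)$ is an $A_n$-space by Reminder \ref{rem:An}(iii).

If $n=\infty$, then $g$ is defined on $B$, and $X(\lambda)$ is the loop space of $B\times_{\prod T_p}\prod E_p$.
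\end{proof}

\section{The obstruction to delooping}\label{sec:obstruction}

We now study an arbitrary delooping of $X(\lambda)$. It is not assumed to have anything to do with the structures of Proposition \ref{prop:exist}.

Throughout this section $B$ is a connected space with a given equivalence $\Omega B\simeq X(\lambda)$. This identifies $B^{(6)}$ with $K$, and $\pi_{11}B$ with $\ZZ$. The first $k$-invariant of $B$ lies in $H^{12}(K;\ZZ)$. After inverting $6$ this group is free on $x^2,xy,y^2$. So the $k$-invariant determines a quadratic form
\[
q\in\ZZ[1/6][x,y].
\]

\subsection{Counting degrees}

Fix $p\in\Pi$. Until the end of the proof of Proposition \ref{prop:key}, all spaces are localized at $p$ and cohomology has coefficients in $\FF_p$.

Let $w$ and $u$ be the fundamental classes of $K(\ZZ_{(p)},11)$ and $K(\FF_p,2p+3)$. By Cartan's computation \cite{Ca}, the algebra
\[
R=H^*(K)\otimes H^*\big(K(\ZZ_{(p)},11)\big)\otimes H^*\big(K(\FF_p,2p+3)\big)
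\]
is free graded-commutative. The table below lists its generators of degree at most $6p-1$. A generator in row $a$ and column $b$ has degree $2(p-1)a+b$, and $z$ stands for either $x$ or $y$.
\[
\begin{array}{c|c|c|c|c|c}
 & b=5 & b=6 & b=7 & b=11 & b=12\\ \hline
a=0 & & z & & w & \\
a=1 & u & P^1z,\ \beta u & \beta P^1z & P^1w & \beta P^1w\\
a=2 & P^1u & P^2z,\ \beta P^1u,\ P^1\beta u & \beta P^2z,\ \beta P^1\beta u & P^2w & \beta P^2w\\
a=3 & P^2u & & & &
\end{array}
\]
We extend $a$ and $b$ additively to monomials, and call $a$ the \emph{weight}.

\begin{lemma}\label{lem:degrees}
\begin{enumerate}[\upshape(i)]
\item The monomials of degree $2p+4$ that do not involve $u$ or its Steenrod operations are $P^1x$ and $P^1y$.
\item A monomial of degree $6p-1$ is either $P^2u$, or a monomial in $x,y$ times one of
\begin{gather*}
w,\qquad \beta P^1\beta u,\qquad \beta P^2z,\qquad \beta P^1x\cdot\beta P^1y\cdot w,\\
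\beta P^1z\cdot P^1z',\qquad \beta P^1z\cdot\beta u,\qquad \beta P^1z\cdot\beta P^1w,
\end{gather*}
where $z,z'\in\{x,y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Because $p\equiv5\pmod6$, we have $2(p-1)\equiv2\pmod 6$. Every generator in the table has $b\geq5$, and $b\equiv-1$, $0$ or $1\pmod6$. The class $w$ has odd degree, so it occurs at most once in a monomial.

(i) The degree is $2(p-1)+6$. A monomial of weight $0$ would need $b\equiv2\pmod 6$, but it has $b\equiv0$ or $-1$. A monomial of weight $1$ needs $b=6$, and so is a single generator. Larger weights give larger degrees.

(ii) The degree is $6(p-1)+5$. The only monomial of weight at least $3$ in this degree is $P^2u$. For the weights $0$, $1$ and $2$ we need $b\equiv5$, $3$ and $1\pmod6$ respectively. We add up the residues $-1,0,1$ of the factors.

In weight $0$ the factor $w$ must occur. In weight $1$ the sum lies between $-2$ and $1$, so there is no such monomial. In weight $2$ the sum lies between $-3$ and $2$, so it must equal $1$. Then some factor comes from the column $b=7$. If that factor has weight $2$, all other factors are $x$ or $y$. If it is $\beta P^1z$, there is one more factor of weight $1$. Either this has residue $0$ and $w$ is absent, or it has residue $1$ and $w$ is present. These are the cases listed.
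\end{proof}

\subsection{The key computation}

Here is the constraint which the prime $p$ places on the form $q$.

\begin{prop}\label{prop:key}
For every $p\in\Pi$ there is a $c_p\in\FF_p^\times$ with $q\equiv c_p\lambda_p^2\pmod p$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:properties}(i), the space $B$ has $p$-local homotopy only in the degrees $6$, $11$, $2p+3$ and $6p-2$. Its Postnikov tower is $B\to B_1\to B_0\to K$, where
\begin{align*}
B_0&=\fib(q),&&\\
B_1&=\fib(k_1),& k_1&\in H^{2p+4}(B_0),\\
B&=\fib(k_2),& k_2&\in H^{6p-1}(B_1).
\end{align*}

\emph{Step 1: the class $k_1$.} Apply Lemma \ref{lem:degrees}(i) to the Serre spectral sequence of $B_0\to K$. It shows that $k_1$ is the pullback of $P^1\mu$ for some linear form $\mu\in H^6(K)$. Then $P^1\mu=0$ in $H^*(B)$. Looping and using Lemma \ref{lem:properties}(iii), we find that $\mu$ is a multiple of $\lambda_p$.

Moreover $\mu\neq0$. Otherwise $\Omega B_1\simeq X_0\times K(\FF_p,2p+2)$. As $\Omega B\to\Omega B_1$ is a cohomology isomorphism through degree $2p+3$, the operation $P^1$ would then be injective on $H^5(\Omega B)$. This contradicts Lemma \ref{lem:properties}(iii).

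\emph{Step 2: a permanent cycle.} By Step 1, the space $B_1$ is the fibre of
\[
(q,P^1\mu)\colon K\la K(\ZZ_{(p)},12)\times K(\FF_p,2p+4).
\]
So $B_1\to K$ has fibre $\Phi=K(\ZZ_{(p)},11)\times K(\FF_p,2p+3)$, and the $E_2$-term of its Serre spectral sequence is $R$. The classes $w$ and $u$ transgress to $q$ and $P^1\mu$. The other generators of $H^*(\Phi)$ transgress, up to sign, to the corresponding Steenrod operations on these two classes.

The restriction of $k_2$ to the factor $K(\FF_p,2p+3)$ of $\Phi$ is the $k$-invariant of the $12$-connected cover of $B$. It is nonzero, because its loop is nonzero by Lemma \ref{lem:properties}(ii). By Lemma \ref{lem:degrees}(ii), the group $H^{6p-1}(\Phi)$ is spanned by $P^2u$. Hence $P^2u$ is a permanent cycle. Its transgression
\[
P^2P^1\mu=3\mu^p\in H^{6p}(K)
\]
must therefore lie in the subgroup killed by the differentials of length less than $6p$.

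\emph{Step 3: the shorter differentials.} Let $J\subset H^*(K)$ be the ideal generated by $q$ and all classes of odd degree. We claim that the subgroup just mentioned is contained in $J$.

The differentials in question start in total degree $6p-1$, at monomials other than $P^2u$. By Lemma \ref{lem:degrees}(ii), each such monomial that is not on the base row has the form $\alpha\cdot v$. Here $\alpha\in H^*(K)$, and $v$ is a single transgressive generator of $H^*(\Phi)$. Such a monomial supports no differential until it reaches the base row, where it hits $\pm\alpha$ times the transgression of $v$. There are three cases.
\begin{itemize}
\item If $v=w$, the result is a multiple of $q$.
\item If $v=\beta u$ or $v=\beta P^1w$, then $\alpha$ is a multiple of some $\beta P^1z$, which has odd degree.
\item If $v=\beta P^1\beta u$, the transgression is $\pm\beta P^1\beta P^1\mu$. This is zero, by the Adem relation $P^1\beta P^1=\beta P^2+P^2\beta$ and the identity $\beta\mu=0$.
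\end{itemize}
This proves the claim, and so $\mu^p\in J$.

\emph{Step 4: conclusion.} Let $H^*(K)\to\FF_p[x,y]$ be the algebra homomorphism that fixes $x,y$ and kills all the other free generators. It takes $J$ into the ideal generated by $q$. So the reduction of $q$ divides $\mu^p\neq0$ in $\FF_p[x,y]$. By unique factorization it is a nonzero multiple of $\mu^2$, and hence of $\lambda_p^2$.
\end{proof}

\subsection{Putting the primes together}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $\lambda\in\Lambda$, the space $X(\lambda)$ is $4$-connected, has finite type, and admits an $A_n$-structure for every finite $n$. It is a loop space if and only if $\lambda$ is rational.
\end{theorem}

\begin{proof}
Connectivity and finite type are in Lemma \ref{lem:properties}. For finite $n$, the Chinese remainder theorem gives an integral form $\ell$ with $\ell\equiv\lambda_p\pmod p$ for the finitely many $p\in\Pi$ with $p\leq n+2$. Proposition \ref{prop:exist} then provides an $A_n$-structure. If $\lambda$ is rational, the same proposition with $n=\infty$ provides a delooping.

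Conversely, suppose $X(\lambda)\simeq\Omega B$, and let $q$ be the associated form. By Proposition \ref{prop:key}, the form $q$ is nonzero and its discriminant is divisible by every prime in the infinite set $\Pi$. So the discriminant vanishes, and $q=c\,\ell^2$ with $\ell$ a primitive integral linear form and $c\in\ZZ[1/6]$. For every $p\in\Pi$ we get
\[
c\,\ell^2\equiv c_p\lambda_p^2\not\equiv0\pmod p .
\]
Thus $\ell$ reduces to a nonzero multiple of $\lambda_p$, and $\lambda$ is rational.
\end{proof}

\begin{example}\label{ex:explicit}
Take $\lambda_5=y$, and $\lambda_p=x$ for all other $p\in\Pi$. An integral form that is proportional to $x$ modulo infinitely many primes is a multiple of $x$. So this $\lambda$ is not rational, and $X(\lambda)$ is an explicit counterexample to question (a). Changing $\lambda_5$ to $x$ turns it into a loop space.
\end{example}

\section{Completions and finite complexes}\label{sec:finite}

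This section proves Theorem \ref{thmB}. We first deloop the completions, and then show that for a finite complex these deloopings can be glued.

\subsection{Delooping the completion}

We use an ultraproduct of spaces; compare \cite{BSS} for this device in stable homotopy theory.

\begin{prop}\label{prop:complete}
Let $X$ be a connected CW complex of finite type that admits an $A_n$-structure for every finite $n$. For every prime $p$ there is a simply connected space $B_p$ with $X^\wedge_p\simeq\Omega B_p$.
\end{prop}

\begin{proof}
Being an $H$-space, $X$ is simple and has finitely generated homotopy groups. By Lemma \ref{lem:postnikov} we may choose simply connected spaces $C_m$ with $\Omega C_m\simeq X^{(m)}$. No compatibility between them is required. Let $\mathcal U$ be a nonprincipal ultrafilter on the natural numbers, and put
\[
C=\operatorname*{hocolim}_{U\in\mathcal U}\ \prod_{m\in U}C_m .
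\]
The functors $\Omega$ and $\pi_i$ commute with products and with filtered homotopy colimits. So $C$ is simply connected, and the composite
\[
X\la\prod_mX^{(m)}\simeq\Omega\prod_mC_m\la\Omega C
\]
induces the diagonal embedding of $\pi_iX$ into its ultrapower.

For a finite group this embedding is bijective. For $\ZZ$ its cokernel is torsion-free and divisible. Hence Reminder \ref{rem:completion}(i) and (ii) give $X^\wedge_p\simeq(\Omega C)^\wedge_p\simeq\Omega(C^\wedge_p)$.
\end{proof}

\subsection{The finite case}

We need one more classical result, due to Serre \cite{Se}. If $X$ is a finite complex, $i$ is odd and $c\in H^i(X;\ZZ)$, then some positive multiple of $c$ is the pullback of the generator under a map $X\to S^i$.

\begin{theorem}\label{thm:finite}
A connected finite complex that admits an $A_n$-structure for every finite $n$ is a loop space.
\end{theorem}

\begin{proof}
Let $X$ be such a complex. Put $V_i=\pi_iX\otimes\QQ$ and $\Ad=\wh\ZZ\otimes\QQ$. By Hopf's theorem, $H^*(X;\QQ)$ is an exterior algebra on finitely many generators of odd degree, and its indecomposables in degree $i$ are dual to $V_i$.

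Let $\wh B=\prod_pB_p$, with $B_p$ as in Proposition \ref{prop:complete}. Let $\eta\colon X\to\wh X\simeq\Omega\wh B$ be the completion map. It is an isomorphism on mod $p$ cohomology for every $p$, by Reminder \ref{rem:completion}.

The homotopy groups of $\wh B_\QQ$ are the $V_i\otimes\Ad$, placed in the even degrees $i+1$. A product of rational Eilenberg--MacLane spaces of even degree has no odd rational cohomology. So all the $k$-invariants vanish, and we may fix an equivalence
\[
\wh B_\QQ\simeq\prod_iK(V_i\otimes\Ad,i+1)
\]
inducing the identity on homotopy groups. Every map $g\colon X\to\Omega\wh B$ then has a class
\[
[g]\in\bigoplus_iH^i(X;\QQ)\otimes V_i\otimes\Ad,
\]
and the class of a product of maps is the sum of their classes. We call a class \emph{rational} if it lies in $\bigoplus_iH^i(X;\QQ)\otimes V_i$. The aim is to modify $\eta$ so that its class becomes rational.

On homotopy groups $\eta$ induces the inclusions $V_i\subset V_i\otimes\Ad$. Hence $[\eta]$ is rational modulo decomposables, and we can write
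\[
[\eta]=(\text{a rational class})+\sum_{j}c_j\otimes\gamma_j\otimes t_j .
\]
In this finite sum, $c_j\in H^{i_j}(X;\ZZ)$ is a product of two classes of positive degree, $i_j$ is odd, $\gamma_j\in\pi_{i_j}X$ and $t_j\in\Ad$.

By Serre's theorem there are integers $N_j>0$ and maps $\varphi_j\colon X\to S^{i_j}$ pulling the generator back to $N_jc_j$. Since $\Ad=\QQ+N_j\wh\ZZ$, we may choose $\tau_j\in\wh\ZZ$ with $t_j+N_j\tau_j\in\QQ$. Let $g_j$ be the composite
\[
X\xrightarrow{\ \varphi_j\ }S^{i_j}\xrightarrow{\ \gamma_j\otimes\tau_j\ }\Omega\wh B,
\]
and let $\eta'$ be the product of $\eta$ and all the $g_j$, in any order. We have $[g_j]=c_j\otimes\gamma_j\otimes N_j\tau_j$. So $[\eta']$ is rational, and it agrees with $[\eta]$ modulo decomposables.

Next we check that $\eta'$ is still a completion map. Fix a prime $p$. The homomorphism $g_j^*$ takes mod $p$ classes of positive degree to multiples of $c_j$, which are decomposable. By the coproduct formula, $\eta'^*$ and $\eta^*$ therefore agree modulo decomposables. It follows that $\eta'^*$ is surjective on $H^*(-;\FF_p)$. Its source and target have the same finite dimension, so it is bijective. By Reminder \ref{rem:completion}(iii), the map $\eta'$ identifies $\Omega\wh B$ with $\wh X$.

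Finally let $B_0=\prod_iK(V_i,i+1)$, with the map $B_0\to\wh B_\QQ$ induced by $V_i\subset V_i\otimes\Ad$. As $[\eta']$ is rational, the rationalization of $\eta'$ factors as
\[
X_\QQ\la\Omega B_0\la\Omega\wh B_\QQ .
\]
The first map is the identity on homotopy groups, and so is an equivalence. The arithmetic square now gives
\[
X\simeq\Omega B_0\times_{\Omega\wh B_\QQ}\Omega\wh B\simeq\Omega\big(B_0\times_{\wh B_\QQ}\wh B\big).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

We close with one consequence of each theorem, and with a question that our methods leave open.

\subsection{Clones of a loop space}

Following McGibbon \cite{McG}, two nilpotent spaces of finite type are \emph{clones} if they have equivalent localizations at every prime and equivalent Postnikov sections in every degree. Let $Y$ be the space $X(\lambda)$ for the constant sequence $\lambda_p=x$. It is a loop space by Theorem \ref{thm:main}.

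\begin{corollary}\label{cor:clones}
The loop space $Y$ has continuum many pairwise inequivalent clones that admit an $A_n$-structure for every finite $n$ and are not loop spaces.
\end{corollary}

\begin{proof}
For a finite set $S\subset\Pi$, let $X_S(\lambda)$ be the pullback of Construction \ref{con:X} formed with only the primes in $S$. By the proof of Lemma \ref{lem:properties}, any given localization at a prime, and any given Postnikov section, of $X(\lambda)$ agrees with that of $X_S(\lambda)$ once $S$ is large enough.

The map $\mathrm{SL}_2(\ZZ)\to\prod_{p\in S}\mathrm{SL}_2(\FF_p)$ is surjective. So some automorphism of $K$ takes $\lambda_p$ to $x$ for all $p\in S$. Hence $X_S(\lambda)$ is independent of $\lambda$, and every $X(\lambda)$ is a clone of $Y$.

By Lemma \ref{lem:properties}(iii), the homotopy type of $X(\lambda)$ determines the point of $\prod_{p\in\Pi}\mathbb P^1(\FF_p)$ defined by $\lambda$, up to the countable group $\mathrm{GL}_2(\ZZ)$. There are continuum many such points, and only countably many are rational. Theorem \ref{thm:main} completes the proof.
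\end{proof}

\subsection{Recognizing finite loop spaces}

Curjel and Douglas \cite{CD} proved that, for every $d$, the connected finite complexes of dimension at most $d$ that admit an $H$-space structure fall into finitely many homotopy types.

\begin{corollary}\label{cor:bound}
For every $d$ there is an integer $n(d)\geq2$ such that every connected finite complex of dimension at most $d$ with an $A_{n(d)}$-structure is a loop space.
\end{corollary}

\begin{proof}
Consider those of the finitely many homotopy types above that are not loop spaces. By Theorem \ref{thm:finite}, each admits no $A_n$-structure for some finite $n$. Let $n(d)\geq2$ be at least as large as all these integers.
\end{proof}

The proof gives no estimate for $n(d)$. There is also one case of question (b) that we do not settle. Our counterexamples use infinitely many primes, and their localizations are loop spaces, while Proposition \ref{prop:complete} concerns completions only.

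\begin{qn}
Let $X$ be a simply connected $p$-local space whose homotopy groups are finitely generated over $\ZZ_{(p)}$. If $X$ admits an $A_n$-structure for every finite $n$, is it a loop space?
\end{qn}

\end{document}
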